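\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\title{Finite Coverings and Models for Depth-zero Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\bar{\mathbb{Q}}_\ell}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kq}{\mathbb{K}_1}
\newcommand{\kq}{\mathbb{F}_q}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\IC}{IC}
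\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aubert and Cunningham that every supercuspidal depth-zero representation of an unramified $p$-adic group has a model by admissible coefficient systems of character sheaves. Induced coefficient systems are described by one explicit family of finite coverings, on which the transition maps, the group action and Frobenius are all tautological. A suitable choice of lattice then concentrates the trace of Frobenius on one orbit of facets. This choice also repairs a step of the original proof.
\end{abstract}

\maketitle

\section*{Introduction}

In 2005, Anne-Marie Aubert and Clifton Cunningham \cite{AC} proposed a geometric counterpart of the coefficient systems of Schneider and Stuhler \cite{SS}. It attaches to each facet $i$ of a Bruhat--Tits building a perverse sheaf on the reductive quotient $\bar G_i$, compatibly with parabolic restriction. Their main theorem \cite[Theorem~5.4]{AC} says that every supercuspidal depth-zero representation $\pi$ has a \emph{model}. This is a linear combination of Frobenius-stable admissible coefficient systems whose trace of Frobenius, at every rational facet $i$, is the character of the representation of $\bar G_i(\kq)$ determined by $\pi$.

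Our proof of this theorem rests on two observations. The first is that everything can be read off over regular elements. There, parabolic restriction is ordinary restriction, and parabolic induction is direct image along a finite covering. An induced coefficient system is therefore given by a family of coverings. Their points are classes of pairs $[g,m]$, the transition maps are $[g,m]\mapsto[g,m]$, the group acts by left translation on $g$, and Frobenius acts on both entries. No parabolic subgroups or coset representatives have to be chosen. This replaces the coherent representatives, the coherent Mackey isomorphisms, the seven-step transition maps and the commutation of induction with Frobenius in \cite[3.2, 3.4, 3.5, 4.7]{AC}.

The second observation is that the coverings can be formed modulo any sublattice $\Lambda$ of finite index in the lattice $X$ of central cocharacters of the inducing Levi subgroup. If $F$ denotes Frobenius and the Levi subgroup is elliptic, the choice
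\[
\Lambda=(F-1)X\oplus X^F
\]
leaves $F$-stable summands at only one orbit of rational facets. Some such device is needed: the corresponding vanishing assertion in the proof in \cite{AC} already fails for $\SL(2)$.

We use the definitions of \cite{AC}, made precise in Remarks~\ref{rem:simple} and~\ref{rem:compare}, but none of its results. The inputs are standard Bruhat--Tits theory, Lusztig's theory for a single reductive group, and a theorem of Moy and Prasad on Jacquet modules. We do not need the group to be quasi-split, nor the hypothesis on stabilizers in \cite[\S1.3]{AC}.

\centerline{*\ *\ *}

Section~\ref{sec:notions} fixes notation and states the facts we quote about buildings and character sheaves. Section~\ref{sec:admissible} constructs the coverings, Section~\ref{sec:frobenius} computes traces of Frobenius, and Section~\ref{sec:reps} proves the theorem. Section~\ref{sec:example} works out $\SL(2)$. The three main steps are:
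\begin{itemize}
\item Proposition~\ref{prop:system}, which turns the coverings into a coefficient system;
\item Lemma~\ref{lem:fixed}, which finds its Frobenius-stable summands;
\item Theorem~\ref{thm:models}, which assembles the model.
\end{itemize}

\centerline{*\ *\ *}

The plan of expanding a cuspidal character by Lusztig's theorem and lifting the resulting Levi subgroups to the $p$-adic group comes from \cite{AC}. The description of induction by a finite covering is Lusztig's \cite{L84}. Gunningham \cite[\S3.1]{G} uses the regular locus to split the Mackey filtration for $D$-modules on a Lie algebra, and Lemma~\ref{lem:regular} follows the same idea. For maximal tori, the role of $X/(F-1)X$ is familiar from the $L$-packets of DeBacker and Reeder \cite{DR}. Sheaves on loop groups attached to cuspidal data on parahoric subgroups are studied by Lusztig \cite{L15} and by He, Heleodoro and Zhu \cite{HHZ}; we do not use their results.

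\tableofcontents

\section{Fundamental notions}\label{sec:notions}

\subsection{Fields, groups and buildings}

Let $\Kq$ be a non-archimedean local field with uniformizer $\varpi$ and residue field $\kq$. Let $\KK$ be a maximal unramified extension, with Frobenius $F$. Let $G$ be a connected reductive group over $\Kq$ which splits over $\KK$. We fix a prime $\ell\nmid q$ and an isomorphism $\EE\cong\mathbb C$.

Let $I(G)$ be the enlarged building of $G(\KK)$. Its minimal facets are called \emph{vertices}, and $i\le j$ means that $i$ lies in the closure of $j$. For a facet $i$, let $G_i\subset G(\KK)$ be the parahoric subgroup and $G_i^+$ its pro-unipotent radical. Then $\bar G_i=G_i/G_i^+$ is a connected reductive group over $\bar{\mathbb F}_q$. Its parabolic subgroups are the groups $\bar G_{i\le j}=G_j/G_i^+$ with $j\ge i$. The unipotent radical of $\bar G_{i\le j}$ is $G_j^+/G_i^+$, and $r_{i\le j}:\bar G_{i\le j}\to\bar G_j$ denotes the quotient map.

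A facet is \emph{rational} if it is $F$-stable. The map $i\mapsto i^F$ identifies rational facets with facets of the building of $G(\Kq)$. If $i$ is rational, then $\bar G_i$ is defined over $\kq$, and $H^1(\Gal(\KK/\Kq),G_i)$ is trivial by Lang's theorem and Hensel's lemma. For all this see \cite[\S\S4.6, 5.1, 5.2]{BT}.

\subsection{Levi subgroups}\label{sub:levi}

Let $L$ be a Levi subgroup of $G$ over $\KK$, and put $X=X_*(Z(L)^\circ)$. We identify $I(L)$ with the union of the apartments in $I(G)$ of the maximal split tori of $L$. A vertex $x$ of $I(L)$ is then an affine space with direction $X_\RR$. It is an intersection of walls in an apartment, hence a closed union of facets of $I(G)$.

We regard $X$ as a central subgroup of $L(\KK)$ by evaluation at $\varpi^{-1}$, so that $\mu\in X$ acts on $x$ as translation by $\mu$. The subgroup $L_xX$ has finite index in the stabilizer $N$ of $x$ in $L(\KK)$. Put $M=\bar L_x$ and, for a facet $i$ of $I(G)$,
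\[
\Omega_i=\{g\in G(\KK)\mid i\subset gx\}.
\]
We need two standard facts.
\begin{enumerate}
\item[(B1)] If $g\in\Omega_i$, then $G_i\cap gL(\KK)g^{-1}=gL_xg^{-1}$. Conjugation by $g$ induces an isomorphism $\iota_{i,g}$ from $M$ onto a Levi subgroup of $\bar G_i$.
\item[(B2)] If $i\le j$, then $\Omega_j=\{g\in\Omega_i\mid \iota_{i,g}(M)\subset\bar G_{i\le j}\}$. For $g\in\Omega_j$ we have $\iota_{j,g}=r_{i\le j}\circ\iota_{i,g}$.
\end{enumerate}
To see (B2), take $g=1$ and a maximal split torus $T\subset L$ whose apartment contains $x$. Either condition forces $j$ to lie in this apartment. Both then say that the affine roots of $L$ which vanish on $x$ also vanish on $j$.

\subsection{Character sheaves}

Let $H$ be a connected reductive group over $\bar{\mathbb F}_q$, and let $\cS(H)$ be the category of finite direct sums of character sheaves on $H$. For a local system $\cL$ on a smooth locally closed subvariety $Y$, we write $\IC(Y,\cL)$ for the corresponding perverse sheaf on $H$. The semisimple part of $y$ is $y_s$. For a Levi subgroup $M\subset H$, put
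\[
M^\reg=\{m\in M\mid Z_H(m_s)^\circ\subset M\}.
\]
The following results are due to Lusztig.
\begin{enumerate}
\item[(C1)] Objects of $\cS(H)$ are equivariant for conjugation, and their supports are stable under translation by $Z(H)^\circ$. Let $Q=RU$ be a Levi decomposition of a parabolic subgroup, with quotient map $r:Q\to H'=Q/U$. Then $\res_QA=r_!(A|_Q)(\dim U)$ sends $\cS(H)$ to $\cS(H')$. Parabolic induction $\ind_Q$ sends $\cS(H')$ to $\cS(H)$ and is transitive. See \cite[2.18, 6.9, 4.8, 4.2]{CS}.

\item[(C2)] A cuspidal character sheaf on a connected reductive group $M$ has the form $\IC(\Sigma,\cE)$, where $\Sigma$ is the preimage of a conjugacy class of $M/Z(M)^\circ$. Each $m\in\Sigma$ is \emph{isolated}: $Z_M(m_s)^\circ$ lies in no proper Levi subgroup of $M$. The local system $\cE$ is equivariant for a transitive action of $Z(M)^\circ\times M$, so it has finite monodromy. See \cite[3.12]{CS} and \cite[2.7]{L84}.

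\item[(C3)] Suppose moreover that $M$ is a Levi subgroup of $H$, and put $\Sigma^\reg=\Sigma\cap M^\reg$. The map
\[
\psi:H\times^M\Sigma^\reg\to H,\qquad [h,m]\mapsto hmh^{-1},
\]
is a finite \'etale covering of its image $Y$. Let $\tilde\cE$ be the local system on the source obtained from $\cE$, and put $K^H=\IC(Y,\psi_*\tilde\cE)$. For every parabolic subgroup $P=MU_P$, the map $H\times^M\Sigma^\reg\to H\times^P\bar\Sigma U_P$ is an isomorphism over $Y$, and it induces
\[
\ind_P\IC(\Sigma,\cE)\cong K^H .
\]
The variety $Y$ is smooth, irreducible and $Z(H)^\circ$-stable, and its codimension is that of $\Sigma$ in $M$. All such $Y$ are strata of one stratification of $H$. See \cite[\S3, 4.3, 4.5]{L84} and \cite[3.15--3.17]{L03}.
\end{enumerate}

\subsection{Coefficient systems}

A \emph{coefficient system} $A$ for $G$ consists of perverse sheaves $A_i$ on the groups $\bar G_i$ and isomorphisms
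\[
A_{i\le j}:\res_{\bar G_{i\le j}}A_i\to A_j\qquad(i\le j).
\]
One requires that $A_{i\le i}$ be the identity, and that $A_{j\le k}\circ\res(A_{i\le j})=A_{i\le k}$ under the transitivity isomorphism for restriction. A \emph{weakly-equivariant structure} on $A$ is an action of $G(\KK)$ on the system, covering the conjugation maps $\bar G_i\to\bar G_{gi}$, in which $G_i$ acts on $A_i$ through its $\bar G_i$-equivariance \cite[Definitions~1.11, 2.6]{AC}.

Let $\cC G$ be the category of weakly-equivariant systems with $A_i\in\cS(\bar G_i)$ for all $i$, and equivariant morphisms. It is abelian and its objects have finite length, because each $\cS(\bar G_i)$ is semisimple and there are finitely many orbits of facets.

\begin{definition}
An object of $\cC G$ is \emph{cuspidal} if it is simple and vanishes on every facet which is not a vertex.
\end{definition}

This restates \cite[Definition~2.8]{AC}: the proper parabolic restrictions which are required to vanish there have as their terms the $A_j$ with $j$ not a vertex. A cuspidal system $B$ for $L$ has no gluing data, so it is supported on the orbit of a single vertex $x$. It is determined by the $N$-equivariant sheaf $B_x$, which is a sum of $N$-conjugates of one cuspidal character sheaf. If $N=L_xX$, then $B_x$ is irreducible, and one recovers \cite[Theorem~2.11]{AC}.

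\begin{remark}\label{rem:simple}
We treat the equivariant structure as part of the data, because induction in \cite{AC} uses it. We also understand ``simple'' equivariantly. This is forced by \cite[Remark~3.8]{AC}, which counts cuspidal systems as simple, although without the group action they split over the individual vertices.
\end{remark}

\section{Admissible coefficient systems}\label{sec:admissible}

\subsection{Restriction on the regular set}

Let $Q=RU\subset H$ and $r:Q\to H'$ be as in (C1), and let $d=\dim U$. The sets $H'^{\,\reg}=r(R^\reg)$ and $Q^\reg=r^{-1}(H'^{\,\reg})$ do not depend on $R$. An element $l\in R$ lies in $R^\reg$ exactly when $1-\Ad(l)$ is invertible on $\Lie H/\Lie R$. This has three familiar consequences.
\begin{enumerate}
\item[(R1)] Conjugation $U\times R^\reg\to Q^\reg$ is an isomorphism.
\item[(R2)] Conjugation $H\times R^\reg\to H$ is smooth.
\item[(R3)] The set $H'^{\,\reg}$ is open and meets every coset of $Z(H')^\circ$.
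\end{enumerate}
For (R1), filter $U$ with vector group quotients on which $R$ acts linearly. For (R2), differentiate. For (R3), note that each root outside $R$ is non-trivial on $Z(R)^\circ$.

\begin{lemma}\label{lem:regular}
Let $A=\IC(Y,\cL)\in\cS(H)$, with $Y$ smooth, equidimensional and stable under conjugation. Over $Q^\reg$, the pair $(Y,\cL)$ is the pull-back under $r$ of a smooth subvariety $Y'\subset H'^{\,\reg}$ and a local system $\cL'$ on it. There is a canonical isomorphism
\[
\res_QA\cong\IC(Y',\cL'),
\]
compatible with the transitivity of restriction.
\end{lemma}

\begin{proof}
Identify $R$ with $H'$, and let $A'$, $Y'$, $\cL'$ be the restrictions of $A$, $Y$, $\cL$ to $R^\reg$. By equivariance and (R1), their pull-backs under $r$ are the restrictions to $Q^\reg$. Since $r$ is an affine space bundle, $r^*$ is fully faithful, so this descent is independent of $R$. For the same reason the trace map
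\[
(\res_QA)|_{H'^{\,\reg}}=r_!r^*A'(d)\longrightarrow A'[-2d]
\]
is an isomorphism.

The pull-back of $A$ under the smooth map in (R2) is $\EE\boxtimes A'$, and the preimage of $Y$ is $H\times Y'$. Smooth pull-back commutes with intermediate extension, up to shift. Hence $Y'$ is smooth, and $A'[-2d]$ is the restriction of $\IC(Y',\cL')$ to $H'^{\,\reg}$.

By (C1) and (R3), $\res_QA$ is a sum of simple perverse sheaves, none of which vanishes on $H'^{\,\reg}$. So the isomorphism extends uniquely to $H'$. It is compatible with transitivity because trace maps are compatible with base change and composition \cite[XVIII, 2.9]{SGA4}.
\end{proof}

\subsection{Parabolic induction}

Fix $L$, $x$, $N$ and $M$ as in Section~\ref{sub:levi}. Let $J$ be a subgroup of finite index in $N$ containing $L_x$. Let $\Sigma\subset M$ be a $J$-stable finite union of sets as in (C2), all of the same dimension. Let $\cE$ be a $J$-equivariant local system on $\Sigma$ such that $\IC(\Sigma,\cE)$ is a sum of cuspidal character sheaves, with $L_x$ acting through the $M$-equivariance. For each facet $i$ of $I(G)$ define
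\begin{equation}\label{eq:cover}
\begin{gathered}
\tilde Y_i=G_i^+\backslash\{(g,m)\in\Omega_i\times\Sigma\mid \iota_{i,g}(m)\in\iota_{i,g}(M)^\reg\}/J,\\
\psi_i:\tilde Y_i\to\bar G_i,\qquad [g,m]\mapsto\iota_{i,g}(m).
\end{gathered}
\end{equation}
Here $G_i^+$ acts by left translation on $g$, and $n\in J$ sends $(g,m)$ to $(gn,n^{-1}mn)$.

The set $G_i\backslash\Omega_i/J$ is finite. Indeed, the lattice $J\cap X$ has finitely many orbits on the facets $g^{-1}i\subset x$, and $G_i\,(J\cap X_*(Z(G)^\circ))$ has finite index in the stabilizer of $i$.

By (B1), the part of $\tilde Y_i$ belonging to the double coset of $g$ is $\bar G_i\times^M\Sigma^\reg$, with $M$ embedded by $\iota_{i,g}$. This makes $\tilde Y_i$ a variety, and $\cE$ descends to a local system $\cE_i$ on it by $J$-equivariance. By (C3), the image $Y_i$ of $\psi_i$ is a union of strata of one dimension. So $Y_i$ is smooth and locally closed, and $\psi_i$ is a finite \'etale covering of it. Put
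\begin{equation}\label{eq:terms}
A_i=\IC(Y_i,\psi_{i*}\cE_i)\cong\bigoplus_{g\in G_i\backslash\Omega_i/J}\ind\bigl((\iota_{i,g})_*\IC(\Sigma,\cE)\bigr).
\end{equation}
Each induction may be taken along any parabolic subgroup of $\bar G_i$ with Levi subgroup $\iota_{i,g}(M)$. In particular $A_i\in\cS(\bar G_i)$.

\begin{proposition}\label{prop:system}
The sheaves $A_i$ form an object $A(J,\cE)$ of $\cC G$. The transition maps are induced by $[g,m]\mapsto[g,m]$, and the action of $G(\KK)$ by left translation.
\end{proposition}

\begin{proof}
Let $i\le j$. Put $H=\bar G_i$, $Q=\bar G_{i\le j}$ and $H'=\bar G_j$, so that $U=G_j^+/G_i^+$. We claim that for $y\in Q^\reg$ the rule
\begin{equation}\label{eq:fibres}
\psi_i^{-1}(y)\to\psi_j^{-1}(r(y)),\qquad[g,m]\mapsto[g,m],
\end{equation}
is a well-defined bijection. By (R1), $y\in R^\reg$ for some Levi subgroup $R$ of $Q$. Thus $Z_H(y_s)^\circ\subset R$, and $r$ maps this group isomorphically onto $Z_{H'}(r(y_s))^\circ$.

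Let $[g,m]\in\psi_i^{-1}(y)$. The intersection $\iota_{i,g}(M)\cap R$ contains $Z_H(y_s)^\circ$, hence a maximal torus, so it is a Levi subgroup of $\iota_{i,g}(M)$. As $m$ is isolated, it is all of $\iota_{i,g}(M)$. By (B2) we have $g\in\Omega_j$, and $[g,m]$ is a point of $\tilde Y_j$ over $r(y)$.

Conversely, let $[g,m]\in\psi_j^{-1}(r(y))$. Then $\iota_{i,g}(m)\in yU$ by (B2). By (R1) there is exactly one $u\in U$ with $\iota_{i,ug}(m)=y$. The pair $(ug,m)$ satisfies the regularity condition in \eqref{eq:cover}, because
\[
\dim Z_H(y_s)=\dim Z_{H'}(r(y_s))=\dim Z_M(m_s).
\]
So $[ug,m]$ is the unique preimage of $[g,m]$, which proves the claim.

The maps \eqref{eq:fibres} are algebraic in $y$, being restrictions of projections $Q\times^M\Sigma\to H'\times^M\Sigma$. They therefore identify the \'etale covering $\tilde Y_i$ with the pull-back of $\tilde Y_j$ over $Q^\reg$, and they match $\cE_i$ with $\cE_j$. By (C3) and (R3), $Y_j\cap H'^{\,\reg}$ is dense in $Y_j$. Lemma~\ref{lem:regular} now gives an isomorphism $A_{i\le j}:\res_QA_i\to A_j$.

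The remaining conditions are equalities between morphisms of intermediate extensions, so they can be checked on dense open sets. For $i\le j\le k$, restrict to the points of $Y_k$ which are regular for $\bar G_{i\le k}$. There both $A_{j\le k}\circ\res(A_{i\le j})$ and $A_{i\le k}$ are induced by $[g,m]\mapsto[g,m]$. This rule also commutes with left translation. Finally, left translation by $G_i$ on $\tilde Y_i$ is the algebraic action of $\bar G_i$, so it induces the $\bar G_i$-equivariance of $A_i$.
\end{proof}

\begin{definition}\label{def:admissible}
Let $P$ be a parabolic subgroup of $G$ over $\KK$ with Levi subgroup $L$. Let $B$ be a cuspidal system for $L$, supported on the orbit of $x$, and write $B_x=\IC(\Sigma,\cE)$. Put $\ind_P^GB=A(N,\cE)$. A coefficient system is \emph{admissible} if it is a finite direct sum of simple summands of such induced systems.
\end{definition}

\begin{remark}\label{rem:compare}
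These are the notions of \cite[Proposition~3.5, Definition~3.7]{AC}. There, $(\ind_P^GB)_i$ is a sum over $G_i\backslash\{g\mid g^{-1}i\subset I(L)\}/L(\KK)$, and the term of $g$ is induced from the value of $B$ on the facet of $I(L)$ containing $g^{-1}i$. Discarding the zero terms leaves \eqref{eq:terms} with $J=N$.

The transition maps in \cite{AC} consist of a Mackey isomorphism on each summand, followed by changes of representative made using the equivariance of $B$. Ours have the same form. The Mackey isomorphisms are not singled out in \cite{AC}, beyond a coherence requirement \cite[Lemma~3.4]{AC}. We take the geometric ones given by \eqref{eq:fibres}, whose coherence has just been proved.
\end{remark}

\subsection{Systems attached to lattices}

\begin{proposition}\label{prop:admissible}
Let $\IC(\Sigma,\cE)$ be a cuspidal character sheaf on $M$. Let $\Lambda\subset X$ be a sublattice of finite index, acting trivially on $\cE$, and let $J=L_x\times\Lambda$. Then $A(J,\cE)$ is admissible.
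\end{proposition}

\begin{proof}
We first show that $A(J,\cE)$ is semisimple. Since $\cE$ has finite monodromy, it carries a locally constant positive definite Hermitian form. The form is invariant under the connected group $M$ and under $\Lambda$. Each $\psi_{i*}\cE_i$ inherits a form, as an orthogonal sum over the fibres of $\psi_i$. The transition maps and the group action come from bijections of fibres, so they are isometries. A subobject of $A(J,\cE)$ is a family of local subsystems of the $\psi_{i*}\cE_i$ preserved by these maps. Their orthogonal complements give a complementary subobject.

Next put $\cE_N=\bigoplus_{n\in N/J}{}^n\cE$, an $N$-equivariant local system on the union of the $N$-conjugates of $\Sigma$. Let $B$ be the system $A(J,\cE)$ formed with $L$ in place of $G$. It is supported on the orbit of $x$, where it is the intermediate extension of $\cE_N$. By the first paragraph it is a finite direct sum of simple systems $B^t$, and these are cuspidal. The covering \eqref{eq:cover} for $J$ factors through the one for $N$, and taking direct images in two steps gives
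\[
A(J,\cE)=A(N,\cE_N)=\bigoplus_t\ind_P^GB^t .
\]
The left side is semisimple, hence so is each term on the right.
\end{proof}

\section{Frobenius}\label{sec:frobenius}

\subsection{Characteristic functions}

Frobenius induces semilinear isomorphisms $\bar G_i\to\bar G_{F(i)}$, so it acts on coefficient systems by transport of structure. A \emph{Frobenius structure} on $A$ is an isomorphism $\alpha:F^*A\to A$ of coefficient systems. At each rational facet $i$ it gives a characteristic function $\chi_{A_i,\alpha_i}$ on $\bar G_i(\kq)$, the alternating trace of Frobenius on stalks.

Let $H$ be a connected reductive group over $\kq$. A \emph{cuspidal datum} is a tuple $c=(M,\Sigma,\cE,\varphi)$, where $M\subset H$ is an $F$-stable Levi subgroup, $\IC(\Sigma,\cE)$ is a cuspidal character sheaf on $M$ with $F(\Sigma)=\Sigma$, and $\varphi:F^*\cE\to\cE$ is an isomorphism. The covering in (C3) is then defined over $\kq$, so $\varphi$ gives $K^H$ a characteristic function $\chi_c$. We need one more theorem of Lusztig.
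\begin{enumerate}
\item[(C4)] The characteristic functions of the $F$-stable character sheaves form a basis of the class functions on $H(\kq)$. Each of them is a linear combination of functions $\chi_c$. See \cite[25.2, (10.4.5), 10.5, (10.6.1)]{CS}; the restrictions on the characteristic are removed in \cite[3.10]{L12}.
\end{enumerate}

A class function is \emph{cuspidal} if its constant term along every proper $F$-stable parabolic subgroup is zero. We call it \emph{induced} if it is a sum of functions obtained by Harish-Chandra induction from such subgroups. By adjunction, cuspidal functions are orthogonal to induced ones. We call $c$ \emph{elliptic} if
\[
X_*(Z(M)^\circ)^F=X_*(Z(H)^\circ)^F .
\]

\begin{lemma}\label{lem:induced}
If $c$ is not elliptic, then $\chi_c$ is induced.
\end{lemma}

\begin{proof}
Take an $F$-fixed cocharacter of $Z(M)^\circ$ which is not central in $H$. It defines a proper $F$-stable parabolic subgroup $Q=RU$, with $R$ an $F$-stable Levi subgroup containing $M$. Choose a parabolic subgroup $P\subset Q$ with Levi subgroup $M$. By (C1) and (C3),
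\[
K^H\cong\ind_P\IC(\Sigma,\cE)\cong\ind_QK^R .
\]
Let $\Sigma'$ be the regular part of $\Sigma$ relative to $R$. The map in (C3) factors as
\[
H\times^M\Sigma^\reg\longrightarrow H\times^{MU}\Sigma'U\hookrightarrow H\times^P\bar\Sigma U_P,
\]
where the second arrow is an open immersion by (C3) for $R$. So both arrows are isomorphisms over $Y$. There the left variety computes $K^H$, the middle one computes $\ind_QK^R$, and the isomorphism above is induced by the first arrow. That arrow does not involve $P$ and is defined over $\kq$. Hence the isomorphism commutes with Frobenius over $Y$, and therefore everywhere. By the trace formula, $\chi_c$ is the Harish-Chandra induction of the characteristic function of $K^R$.
\end{proof}

\subsection{The choice of lattice}

Fix a facet $v$ which is minimal among rational facets, and an elliptic cuspidal datum $c=(M,\Sigma,\cE,\varphi)$ for $\bar G_v$.

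Choose an $F$-stable maximal torus of $M$. It is the reduction of a maximal torus $T\subset G$, defined over $\Kq$ and split over $\KK$, whose apartment contains $v$ \cite[proof of 5.1.10]{BT}. Put $X=X_*(Z(M)^\circ)\subset X_*(T)$, and let $L$ be the centralizer in $G$ of the corresponding subtorus of $T$. This is a Levi subgroup over $\KK$, and it is defined over $\Kq$.

The roots of $M$ are the roots of $\bar G_v$ which vanish on $X$, and they span the annihilator of $X_\RR$. Hence $X=X_*(Z(L)^\circ)$, the space $x=v+X_\RR$ is a vertex of $I(L)$, and $\bar L_x=M$. We are thus in the situation of Section~\ref{sub:levi}.

Take a point of $v^F$ as origin, so that $F$ acts on $x$ linearly and with finite order. By ellipticity $x^F$ has direction $X_*(Z(\bar G_v)^\circ)_\RR^F$, so it is the affine span of $v^F$. But $v^F$ is a minimal facet of the building of $G(\Kq)$, so it is already an affine space. Thus $x^F=v^F$, and
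\begin{equation}\label{eq:only}
\text{$v$ is the only rational facet contained in $x$.}
\end{equation}
Since $X_\RR=(F-1)X_\RR\oplus X_\RR^F$, the lattice
\[
\Lambda=(F-1)X\oplus X^F
\]
has finite index in $X$. It is $F$-stable. Put $J=L_x\times\Lambda$.

\begin{lemma}\label{lem:fixed}
Let $i$ be a rational facet. Every $F$-stable double coset in $G_i\backslash\Omega_i/J$ has a representative $\gamma\mu$ with $\gamma\in G(\Kq)$, $\mu\in X$ and $i=\gamma v$.
\end{lemma}

\begin{proof}
By (B1), $G_igJ=G_ig\Lambda$ for $g\in\Omega_i$. If this double coset is $F$-stable, then $F(g)=hg\lambda$ with $h\in G_i$ and $\lambda\in\Lambda$. Take $a\in i^F$ and put $z=g^{-1}a\in x$. As $h$ fixes $a$,
\[
F(z)=\lambda^{-1}g^{-1}h^{-1}a=z-\lambda .
\]
So $\lambda\in\Lambda\cap(F-1)X_\RR=(F-1)X$, say $\lambda=F(\mu)-\mu$. Then $F(g\mu^{-1})=hg\mu^{-1}$, so the coset $G_ig\mu^{-1}$ is $F$-stable. Since $H^1(\Gal(\KK/\Kq),G_i)$ is trivial, this coset contains some $\gamma\in G(\Kq)$. Finally $\gamma^{-1}i$ is a rational facet in $\mu x=x$, so it equals $v$ by \eqref{eq:only}.
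\end{proof}

The stabilizer $\Gamma$ of $v$ in $G(\Kq)$ acts on $\bar G_v$ by automorphisms over $\kq$. It acts on class functions on $\bar G_v(\kq)$ through a finite group. Let $\Av$ be the average over this group.

\begin{proposition}\label{prop:trace}
The admissible system $A^c=A(J,\cE)$ has a Frobenius structure whose characteristic functions $\chi^c_i$ have the following properties.
\begin{enumerate}
\item[(a)] The family $(\chi^c_i)_i$ is invariant under $G(\Kq)$, and $\chi^c_i=0$ unless $i\in G(\Kq)v$.
\item[(b)] $\chi^c_v=e_c\Av(\chi_c)$ for some integer $e_c\ge1$.
\item[(c)] $\chi^c_v$ is cuspidal.
\end{enumerate}
\end{proposition}

\begin{proof}
Frobenius preserves $L$, $x$, $J$ and $\Sigma$. The isomorphism $\varphi$ respects the action of $L_x$, because $M$-equivariant structures are unique, and it respects the trivial action of $\Lambda$. By transport of structure, $\varphi$ and the maps $[g,m]\mapsto[F(g),F(m)]$ define a Frobenius structure on $A^c$. It commutes with the action of $G(\Kq)$, which gives the invariance in (a).

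For $i$ rational, Frobenius permutes the summands in \eqref{eq:terms} as it permutes the double cosets. Only the $F$-stable ones contribute to the trace. By Lemma~\ref{lem:fixed} there are none unless $i\in G(\Kq)v$. This proves (a).

For $i=v$, let $e_c$ be the number of $F$-stable double cosets. The double coset of $1$ is one of them. Represent each by $\gamma\mu$ as in Lemma~\ref{lem:fixed}, so that $\gamma\in\Gamma$. We have $F(\gamma\mu)\in\gamma\mu\Lambda$, and $\Lambda$ acts trivially on $\Sigma$ and on $\cE$. So on the corresponding piece $\bar G_v\times^M\Sigma^\reg$, Frobenius is $[h,m]\mapsto[F(h),F(m)]$, and it acts on the local system through $\varphi$. Also $\iota_{v,\gamma\mu}=\iota_{v,\gamma}$, since $\mu$ is central in $L$. This piece therefore contributes the conjugate ${}^\gamma\chi_c$. Thus $\chi^c_v$ is a sum of $e_c$ conjugates of $\chi_c$ under $\Gamma$. It is $\Gamma$-invariant by (a), and applying $\Av$ gives (b).

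Let $j>v$ be rational. By the trace formula and the isomorphism $A^c_{v\le j}$, the constant term of $\chi^c_v$ along $\bar G_{v\le j}$ is $\chi^c_j$. This is zero by (a), which proves (c).
\end{proof}

\section{Supercuspidal depth-zero representations}\label{sec:reps}

\subsection{Models}

Let $(\pi,V)$ be an admissible representation of $G(\Kq)$ over $\EE$. For a rational facet $i$, let $V_i$ be the space of vectors fixed by $G_i^+\cap G(\Kq)$, and let $f_i$ be the character of $\bar G_i(\kq)$ on $V_i$.

\begin{definition}[{\cite[Definition~5.3]{AC}}]
A \emph{model} for $\pi$ is a finite $\EE$-linear combination $\sum_na_n[A^n]$ of admissible coefficient systems, each with a Frobenius structure $\alpha^n$, such that
\begin{equation}\label{eq:model}
\sum_na_n\,\chi_{A^n_i,\alpha^n_i}=f_i\qquad\text{for every rational facet }i.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:models}
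Let $G$ be a connected reductive group over $\Kq$ which splits over an unramified extension. Then every admissible supercuspidal representation of $G(\Kq)$ of depth zero has a model.
\end{theorem}

\begin{proof}
If a rational facet $j$ is not minimal among rational facets, then $V_j$ injects into the Jacquet module of $V$ along a proper parabolic subgroup \cite[Proposition~6.7]{MP}. Since $\pi$ is supercuspidal, $f_j=0$.

Let $v$ be a minimal rational facet. The constant terms of $f_v$ are the $f_j$ with $j>v$, so $f_v$ is cuspidal. It is also $\Gamma$-invariant. By (C4) we may write $f_v=\sum_cb_c\chi_c$. Averaging, and using Proposition~\ref{prop:trace}(b), we get
\[
f_v-\sum_{c\text{ elliptic}}\frac{b_c}{e_c}\,\chi^c_v=\sum_{c\text{ not elliptic}}b_c\Av(\chi_c).
\]
The left side is cuspidal by Proposition~\ref{prop:trace}(c). The right side is induced by Lemma~\ref{lem:induced}, because $\Gamma$ preserves the space of induced functions. Hence both sides vanish.

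The characteristic function of
\[
\sum_{c\text{ elliptic}}\frac{b_c}{e_c}\,[A^c]
\]
is therefore $f_v$ at $v$. By Proposition~\ref{prop:trace}(a) and the $G(\Kq)$-invariance of the family $(f_i)_i$, it is $f_i$ on the orbit of $v$ and zero at all other rational facets. Each $A^c$ is admissible by Proposition~\ref{prop:admissible}. Adding these combinations over the finitely many orbits of minimal rational facets gives a model.
\end{proof}

\subsection{Characters}

The passage from a model to the Harish-Chandra character $\Theta_\pi$ is the same as in \cite[Theorem~5.6]{AC}. Let $\pi$ have depth zero and finite length. Let $g\in G(\Kq)$ be regular elliptic and contained in some parahoric subgroup. The formula of Schneider and Stuhler \cite[III.4.10, III.4.16]{SS} (for depth zero, see also \cite[\S4]{MS}) reads
\[
\Theta_\pi(g)=\sum_{i\text{ rational},\ g\in G_i}(-1)^{\dim i}f_i(gG_i^+),
\]
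where $\dim i$ is the dimension of $i^F$ in the reduced building of $G(\Kq)$. Substituting \eqref{eq:model} expresses $\Theta_\pi(g)$ through any model of $\pi$. The parahoric condition on $g$ is automatic if $G$ is semisimple and simply connected. It cannot be dropped in general: for $\GL(n)$, replacing $g$ by $\varpi g$ makes the sum empty.

\section{Example: $\SL(2)$}\label{sec:example}

Let $G=\SL(2)$, and let $v$ and $v'$ be adjacent rational vertices. Let $M$ be a non-split maximal torus of $\bar G_v$, and let $\cE$ be the Kummer local system of a character $\theta$ of $M(\kq)$ with $\theta^2\ne1$. Then $\chi_c$ is the irreducible cuspidal character $-R_M(\theta)$. Let $\pi_\theta$ be the representation compactly induced from it.

Identify $x$ with $\RR$, so that the vertices are the integers and $v=0$. Then $F$ acts by $-1$, and $X=2\ZZ$ and $\Lambda=4\ZZ$. The map $g\mapsto g^{-1}i$ identifies $G_i\backslash\Omega_i/J$ with the set of facets of the circle $\RR/4\ZZ$ which have the type of $i$. Frobenius fixes $0$ and $2$, exchanges $1$ and $3$, and stabilizes no edge. So the characteristic function of $A^c$ is $2\chi_c$ at $v$, and zero at $v'$ and on edges. Thus $\frac12[A^c]$ is a model for $\pi_\theta$.

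The proof in \cite{AC} uses instead the system induced from a single cuspidal system, denoted $B(\theta)$ in \cite[\S6.1]{AC}, and asserts that its characteristic function vanishes at $v'$. The summands of that system are indexed by the facets of $\RR/2\ZZ$, where Frobenius fixes both vertices. Its term at $v'$ is one sheaf induced from $\cE$, which is irreducible because $\theta^2\ne1$. By (C4), the characteristic function of this sheaf is non-zero for every Frobenius structure. Passing from $X$ to $\Lambda$ replaces it by two summands which Frobenius exchanges, and this gives the required vanishing.

\end{document}
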